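\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dissipative kernels and Karcher equations]{Dissipative kernels and the classification of uniquely solvable generalized Karcher equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64; Secondary 47A62, 47A63, 46L05}
\keywords{operator mean, Karcher equation, power mean, Schur multiplier, operator monotone function}


\begin{abstract}
In this article we determine all continuous strictly increasing functions $g$ with $g(1)=0$ for which the generalized Karcher equation $\sum_i w_i\,g(X^{-1/2}A_iX^{-1/2})=0$ has a unique positive solution for all positive invertible operators $A_i$ on an infinite dimensional Hilbert space. They are the functions for which an explicit kernel of divided differences is the squared distance between two curves in a Hilbert space. This class contains the operator monotone functions, the increasing operator convex functions, and functions that are not analytic. For its members the equation is uniquely solvable in every unital $C^*$-algebra and for every probability measure that integrates $g$. For all other functions uniqueness fails, and so does existence in the $C^*$-algebra generated by the data. In particular the equation of the operator power mean of order $t$ is always uniquely solvable if and only if $|t|\leq 2$, although for matrices this holds for every $t\neq0$.
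\end{abstract}

\maketitle

\section{Introduction}
Throughout, $E$ is an infinite dimensional complex Hilbert space and $\mathbb{P}$ is the cone of positive invertible operators on $E$. Given a tuple $\mathbb{A}=(A_1,\dots,A_k)\in\mathbb{P}^k$, a positive probability vector $\omega=(w_1,\dots,w_k)$ and a function $g$ on $(0,\infty)$, we are concerned with the solutions $X\in\mathbb{P}$ of the generalized Karcher equation
\begin{equation}\label{eq:karcher}
\sum_{i=1}^k w_i\,g\bigl(X^{-1/2}A_iX^{-1/2}\bigr)=0 .
\end{equation}
The choice $g=\log$ defines the Karcher mean. The choice $g_t(x)=(x^t-1)/t$ gives the equation of the power means,
\begin{equation}\label{eq:power}
X=\sum_{i=1}^k w_i\,X\#_tA_i,\qquad X\#_tA=X^{1/2}\bigl(X^{-1/2}AX^{-1/2}\bigr)^tX^{1/2}.
\end{equation}
For matrices \eqref{eq:karcher} is the critical point equation of a geodesically convex function. It has exactly one solution whenever $g$ belongs to the set $\mathfrak{G}$ of continuous strictly increasing functions $g:(0,\infty)\to\mathbb{R}$ with $g(1)=0$. For operators there is no such function to minimize, and the known results require much more of $g$.

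Lim and P\'alfia \cite{limpalfia} introduced the matrix power means for $0<|t|\leq1$. Lawson and Lim \cite{lawsonlim} carried them over to operators and proved that the Karcher equation has a unique solution in $\mathbb{P}$. P\'alfia \cite{palfia1} obtained existence and uniqueness when $g$ is the logarithm map of a Kubo-Ando mean. In \cite{palfia2} he extended this to all operator monotone functions and to measures of bounded support, allowing the function to be averaged as well. For $g=\log$, integrable measures were treated by Lim and P\'alfia \cite{limpalfia2} and $C^*$-algebras by Lawson \cite{lawson}. L\'eka and P\'alfia \cite[Theorem 6.5]{lekapalfia}, see also \cite{lekapalfia2}, covered integrable measures for every operator monotone $g$, using order preserving flows as in \cite{gaubertqu}. Beyond operator monotonicity, Seo \cite{seo} solved \eqref{eq:power} for $1<|t|<2$. These are all sufficient conditions, derived from contraction properties in Thompson's metric. We know of no earlier necessary condition, and of no earlier example of a $g\in\mathfrak{G}$ for which \eqref{eq:karcher} has two solutions.

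In this paper we find the exact condition. For $\kappa\in\mathbb{R}$ put
\begin{equation}\label{eq:kernel}
K_\kappa(a,b)=\frac{a+b}{2}\cdot\frac{g(a)-g(b)}{a-b}+\kappa\,\frac{g(a)+g(b)}{2}.
\end{equation}
Our main result, Theorem~\ref{T:main}, says that for $g\in\mathfrak{G}$ the equation \eqref{eq:karcher} always has a unique solution in $\mathbb{P}$ if and only if $g$ is differentiable and, for some $\kappa$,
\begin{equation*}
K_\kappa(a,b)=\|\alpha(a)-\beta(b)\|^2\qquad(a,b>0)
\end{equation*}
with two maps $\alpha,\beta$ into a real Hilbert space. In that case existence and uniqueness hold in every unital $C^*$-algebra, with the sum replaced by any integral that converges absolutely. In the opposite case there are tuples with two solutions, and tuples with no solution in the $C^*$-algebra that they generate. For the power means the exact range turns out to be $|t|\leq2$.

Section 2 collects the properties of these kernels, and Section 3 deals with matrices. In Section 4 we prove uniqueness by a maximum principle that needs no strict contraction. In Section 5 we pass from matrices to $C^*$-algebras and show that existence and uniqueness imply each other. In Section 6 we prove that the condition is necessary. The construction there has no finite dimensional counterpart: it assembles one operator equation from small matrix blocks in such a way that the errors of each block are cancelled by later ones. Section 7 contains the classification, the case of the power means, and a converse to P\'alfia's monotonicity theorem.

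\section{Increasing functions and dissipative kernels}
\begin{definition}[Dissipative kernel]
A kernel $K:S\times S\to\mathbb{R}$ on a set $S$ is \emph{dissipative} if $K(a,b)=\|\alpha(a)-\beta(b)\|^2$ for two maps $\alpha,\beta$ of $S$ into a real Hilbert space.
\end{definition}

The name refers to Arhancet's theorem \cite[Section 4]{arhancet} that a real kernel has this form exactly when the Schur multipliers $e^{-sK}$, $s>0$, are contractive. We do not use that theorem, but Lemma~\ref{L:dual} below is an infinitesimal version of it. The basic examples are $c(a)+d(b)$ with $c,d\geq0$, and $(u(a)\pm u(b))^2$.

For $g\in\mathfrak{G}$ the kernel \eqref{eq:kernel} is symmetric, and $K_0(a,b)>0$ for $a\neq b$. If $g$ is differentiable at $a$ we put $K_\kappa(a,a)=ag'(a)+\kappa g(a)$, so that $K_\kappa(a,\cdot)$ is continuous on $(0,\infty)$.

\begin{definition}
We denote by $\mathfrak{K}_\kappa$ the set of differentiable $g\in\mathfrak{G}$ for which $K_\kappa$ is dissipative on $(0,\infty)$, and we put $\mathfrak{K}=\bigcup_{\kappa\in\mathbb{R}}\mathfrak{K}_\kappa$.
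\end{definition}

The kernel $K_{-\kappa}$ of the adjoint function $g^*(x)=-g(1/x)$ is $K_\kappa(1/a,1/b)$. Hence $g\in\mathfrak{K}_\kappa$ if and only if $g^*\in\mathfrak{K}_{-\kappa}$.

\begin{lemma}\label{L:cone}
The dissipative kernels on $S$ form a convex cone that is closed under pointwise limits. A kernel is dissipative if all its restrictions to finite subsets are.
\end{lemma}
\begin{proof}
Sums are represented by direct sums. Fix $p\in S$ and translate $\alpha,\beta$ so that $\beta(p)=0$. Then $\|\alpha(a)\|^2=K(a,p)$ and $\|\beta(b)\|\leq K(p,b)^{1/2}+K(p,p)^{1/2}$. So along a convergent net of kernels, or along the net of finite subsets containing $p$, each inner product between two of the vectors $\alpha(a),\beta(b)$ is eventually bounded. The limits of these inner products along an ultrafilter form a positive semidefinite kernel, which is the Gram kernel of the required vectors.
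\end{proof}

\begin{lemma}\label{L:dual}
Let $K$ be a real symmetric $n\times n$ matrix. Suppose that $\sum_{i,j}K_{ij}J_{ij}\xi_i\xi_j\geq0$ whenever $J$ is a real symmetric orthogonal matrix and $\xi\in\mathbb{R}^n$ satisfies $J\xi=\xi$. Then $K$ is dissipative.
\end{lemma}
\begin{proof}
Suppose it is not. By Lemma~\ref{L:cone} there is a real matrix $C$ with $\sum C_{ij}K_{ij}<0$ and $\sum C_{ij}L_{ij}\geq0$ for all dissipative $L$. The cone is invariant under transposition, so we may take $C$ symmetric. Let $s_i=\sum_jC_{ij}$ and $S=\diag(s_i)$. Testing with $L_{ij}=(x_i\pm x_j)^2$ gives $-S\leq C\leq S$. Hence $C_{ij}=H_{ij}\xi_i\xi_j$, where $\xi_i=s_i^{1/2}$ and $H$ is a symmetric contraction supported on the indices with $s_i>0$. The definition of $s_i$ says that $H\xi=\xi$. Diagonalizing $H$ on $\xi^\perp$ shows that it is a convex combination of symmetric orthogonal matrices fixing $\xi$. Therefore $\sum C_{ij}K_{ij}\geq0$, a contradiction.
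\end{proof}

The next lemma supplies the regularity that we do not assume. It is in the spirit of the differentiability theorem of Johnson and Williams \cite{johnsonwilliams}.

\begin{lemma}\label{L:borel}
Let $g\in\mathfrak{G}$ be differentiable at the points of a countable dense set $D\subset(0,\infty)$, and let $K_\kappa$ be dissipative on $D$. Then $g\in\mathfrak{K}_\kappa$, and $K_\kappa$ can be represented on $(0,\infty)$ by locally bounded Borel maps $\alpha,\beta:(0,\infty)\to\ell^2$.
\end{lemma}
\begin{proof}
Write $K=K_\kappa$, fix $p\in D$, and take a representation on $D$ with $\alpha(p)=0$. For $a,b\in D$ we have
\begin{equation*}
\|\beta(b)\|^2=K(p,b),\qquad 2\langle\alpha(a),\beta(b)\rangle=\|\alpha(a)\|^2+K(p,b)-K(a,b),
\end{equation*}
and both right hand sides are continuous in $b\in(0,\infty)$. So the projection of $\beta$ onto the closed span $N$ of $\alpha(D)$ extends to a weakly continuous map $\beta_0:(0,\infty)\to N$ with $\|\beta_0(b)\|^2\leq K(p,b)$ and
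\begin{equation}\label{eq:half}
K(a,b)=\|\alpha(a)\|^2+K(p,b)-2\langle\alpha(a),\beta_0(b)\rangle\qquad(a\in D,\ b>0).
\end{equation}

Let $a>0$ be arbitrary and let $a_n\to a$ with $a_n\in D$. Since $\|\alpha(a_n)-\beta(p)\|^2=K(a_n,p)$ is bounded, we may assume that $\alpha(a_n)$ converges weakly and that $\|\alpha(a_n)\|$ converges. Then \eqref{eq:half} shows that $K(a,\cdot)$ agrees off the point $a$ with a continuous function. Thus $g$ is differentiable at $a$, and $K$ is separately continuous on $(0,\infty)^2$.

The map
\begin{equation*}
\beta_1(b)=\beta_0(b)\oplus\bigl(K(p,b)-\|\beta_0(b)\|^2\bigr)^{1/2}\in N\oplus\mathbb{R}
\end{equation*}
is locally bounded and Borel, and $K(a,b)=\|\alpha(a)-\beta_1(b)\|^2$ for $a\in D$, $b>0$. Now repeat the construction with the variables interchanged. Translate so that $\beta_1(p)=0$, project $\alpha$ onto the closed span of the range of $\beta_1$, extend it using the continuity of $K(\cdot,b)$ for every $b>0$, and add one coordinate.
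\end{proof}

\begin{lemma}\label{L:growth}
Let $g\in\mathfrak{K}_\kappa$. Then $|\kappa|\leq1$,
\begin{equation}\label{eq:quadr}
K_\kappa(x,x)^{1/2}\leq2K_\kappa(x,1)^{1/2}+K_\kappa(1,1)^{1/2}\qquad(x>0),
\end{equation}
and there is $L>0$ such that
\begin{equation}\label{eq:doubling}
1+|g(x)|\leq c^L\bigl(1+|g(y)|\bigr)\qquad\text{whenever }c^{-1}\leq x/y\leq c.
\end{equation}
\end{lemma}
\begin{proof}
For $x\neq1$ we have
\begin{equation*}
0\leq K_\kappa(x,1)=\frac{g(x)}{2}\Bigl(\frac{x+1}{x-1}+\kappa\Bigr).
\end{equation*}
Letting $x\to\infty$ and $x\to0$ gives $|\kappa|\leq1$. Inequality \eqref{eq:quadr} is the triangle inequality along $\alpha(x),\beta(1),\alpha(1),\beta(x)$. The continuous function $K_\kappa(x,1)$ is at most a constant multiple of $1+|g(x)|$, so \eqref{eq:quadr} gives $0\leq xg'(x)\leq L(1+|g(x)|)$ for some $L$. Hence $s\mapsto\log(1+|g(e^s)|)$ is $L$-Lipschitz, which is \eqref{eq:doubling}.
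\end{proof}

\section{Generalized Karcher equations for matrices}
We start with two identities that hold in any unital $C^*$-algebra. If $C$ is invertible, then $U=(CXC^*)^{-1/2}CX^{1/2}$ is unitary and
\begin{equation}\label{eq:congr}
(CXC^*)^{-1/2}\,CAC^*\,(CXC^*)^{-1/2}=U\,X^{-1/2}AX^{-1/2}\,U^*.
\end{equation}
So \eqref{eq:karcher} is invariant under congruences, and one solution can always be moved to $I$. To compare $I$ with another solution $X$ we use the notation
\begin{equation}\label{eq:BYZ}
B=X^{-1/2}AX^{-1/2},\qquad Y=X^{1/2}+X^{-1/2},\qquad Z=X^{1/2}-X^{-1/2}.
\end{equation}
The relation $BX^{1/2}=X^{-1/2}A$ then reads
\begin{equation}\label{eq:sylv}
BZ+ZA=YA-BY.
\end{equation}

For matrices, let $P_a$ and $Q_b$ be the spectral projections of $A$ and $B$. By \eqref{eq:sylv} we have $(a+b)Q_bZP_a=(a-b)Q_bYP_a$. Hence $Q_aZP_a=0$, and for every $g\in\mathfrak{G}$
\begin{equation}\label{eq:matrixid}
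Yg(A)-g(B)Y=2\sum_{a\neq b}K_0(b,a)\,Q_bZP_a .
\end{equation}

The following fact is essentially the known geodesic convexity of trace functions, compare \cite{bourinshao} and \cite[Section 2]{palfia2}. We prove it in the generality that we need.

\begin{proposition}\label{P:matrix}
Let $g\in\mathfrak{G}$. If the $A_i$ are positive definite matrices, then \eqref{eq:karcher} has exactly one positive definite solution.
\end{proposition}
\begin{proof}
The function $G(x)=\int_1^xg(s)s^{-1}ds$ is nonnegative, continuously differentiable, and tends to $\infty$ at $0$ and at $\infty$. So $X\mapsto\sum_iw_i\Tr G(X^{-1/2}A_iX^{-1/2})$ attains its minimum, and by \eqref{eq:congr} we may assume that it does so at $I$. Its derivative along $X=e^{sH}$ at $s=0$ is $-\Tr(H\sum_iw_ig(A_i))$. This vanishes for all Hermitian $H$, so $I$ is a solution.

Suppose that $X\neq I$ is another one. Then $Z\neq0$, and by \eqref{eq:matrixid}
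\begin{equation*}
\Tr Z\bigl(Yg(A)-g(B)Y\bigr)=2\sum_{a\neq b}K_0(b,a)\|Q_bZP_a\|_2^2>0
\end{equation*}
for every $A$. But the weighted sum of the left hand sides over $A=A_1,\dots,A_k$ is zero.
\end{proof}

\section{A maximum principle and the uniqueness of solutions}
In this section $g\in\mathfrak{K}_\kappa$. The trace used above is replaced by vector states at the ends of the spectrum of $X$.

\begin{lemma}\label{L:max}
Let $A,X$ be positive invertible operators on a Hilbert space, with $r^{-1}I\leq X\leq rI$ and $r>1$. Put $B=X^{-1/2}AX^{-1/2}$ and $\tau=\frac{r-1}{r+1}$. For $\sigma=\pm1$ and $\xi\in E_\sigma:=\ker(X-r^\sigma I)$ put
\begin{equation*}
\Delta(A,\xi)=\sigma\Bigl[(1+\sigma\kappa\tau)\langle g(A)\xi,\xi\rangle-(1-\sigma\kappa\tau)\langle g(B)\xi,\xi\rangle\Bigr].
\end{equation*}
\begin{enumerate}
\item We have $\Delta(A,\xi)\geq0$.
\item If $\Delta(A,\xi)=0$ for all $\xi\in E_1\cup E_{-1}$, then $\kappa\langle(g(A)+g(B))\xi,\xi\rangle<0$ for every unit vector $\xi\in E_1\cup E_{-1}$.
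\end{enumerate}
\end{lemma}
\begin{proof}
We use double operator integrals in the following standard form, see \cite{aleksandrovpeller}. Consider the algebra of functions $\phi(b,a)=\sum_n\phi_n(b)\psi_n(a)$ on the product of the spectra of $B$ and $A$, where $\phi_n,\psi_n$ are real Borel functions with $\sum\phi_n^2$ and $\sum\psi_n^2$ bounded. The map $T_\phi(W)=\sum_n\phi_n(B)W\psi_n(A)$ is weak-$*$ continuous. On Hilbert-Schmidt operators it is the function $\phi$ of the commuting pair formed by left multiplication by $B$ and right multiplication by $A$. Consequently $T_\phi$ depends only on $\phi$, and $T_{\phi\psi}=T_\phi T_\psi$.

By Lemma~\ref{L:borel} the kernel $K(b,a):=K_\kappa(b,a)=\sum_n(\alpha_n(b)-\beta_n(a))^2$ belongs to this algebra. Equation \eqref{eq:sylv} says that $T_{a+b}(Z)=T_{a-b}(Y)$, and
\begin{equation*}
2(a-b)K(b,a)=(a+b)(g(a)-g(b))+\kappa(a-b)(g(a)+g(b)).
\end{equation*}
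Therefore
\begin{equation*}
T_{a+b}\bigl(2T_K(Z)\bigr)=T_{2(a-b)K}(Y)=T_{a+b}\bigl(T_{g(a)-g(b)}(Y)+\kappa T_{g(a)+g(b)}(Z)\bigr).
\end{equation*}
The Sylvester map $T_{a+b}(W)=BW+WA$ is injective, so
\begin{equation}\label{eq:opid}
2T_K(Z)=(Y+\kappa Z)g(A)-g(B)(Y-\kappa Z).
\end{equation}

Let $V=Z/(r^{1/2}-r^{-1/2})$. This is a self-adjoint contraction that equals $\sigma$ on $E_\sigma$, and $E_0:=\ker(I-V^2)=E_1\oplus E_{-1}$. Evaluating \eqref{eq:opid} at $\xi\in E_\sigma$ and taking real parts we get
\begin{equation}\label{eq:squares}
\begin{split}
\frac{\Delta(A,\xi)}{2\tau}&=\sigma\operatorname{Re}\langle T_K(V)\xi,\xi\rangle\\
&=\sum_n\Bigl(\|\alpha_n(B)\xi\|^2+\|\beta_n(A)\xi\|^2-2\sigma\operatorname{Re}\langle V\beta_n(A)\xi,\alpha_n(B)\xi\rangle\Bigr)\\
&=\sum_n\Bigl(\|\alpha_n(B)\xi-V\beta_n(A)V\xi\|^2+\|(I-V^2)^{1/2}\beta_n(A)\xi\|^2\Bigr).
\end{split}
\end{equation}
This proves (1).

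Under the assumption of (2), formula \eqref{eq:squares} shows that $E_0$ is invariant under every $\beta_n(A)$ and that $\alpha_n(B)=V\beta_n(A)V$ on $E_0$. Fix a unit vector $\xi\in E_\sigma$ and let $\nu_A,\nu_B$ be the spectral measures of $A,B$ at $\xi$. Since $V^2=I$ on $E_0$, every polynomial $p$ satisfies
\begin{equation*}
\langle p(\alpha_1(B),\dots,\alpha_n(B))\xi,\xi\rangle=\langle p(\beta_1(A),\dots,\beta_n(A))\xi,\xi\rangle .
\end{equation*}
So the measures $\alpha_*\nu_B$ and $\beta_*\nu_A$ on $\ell^2$ coincide. Disintegrate $\nu_B$ and $\nu_A$ over this common image and take the products of the conditional measures. This gives a coupling $\gamma$ of $\nu_B$ and $\nu_A$ under which $\alpha(b)=\beta(a)$, that is $K_\kappa(b,a)=0$, almost surely. Hence
\begin{equation*}
\frac{\kappa}{2}\langle(g(A)+g(B))\xi,\xi\rangle=-\int K_0(b,a)\,d\gamma(b,a).
\end{equation*}
The kernel $K_0$ is nonnegative, and positive off the diagonal. The measure $\gamma$ is not concentrated on the diagonal, because $\langle B\xi,\xi\rangle=r^{-\sigma}\langle A\xi,\xi\rangle\neq\langle A\xi,\xi\rangle$. So the right hand side is negative.
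\end{proof}

Let $\mathbb{P}(\mathcal{A})$ be the cone of positive invertible elements of a unital $C^*$-algebra $\mathcal{A}$. We denote by $\mathscr{P}_g(\mathcal{A})$ the set of Borel probability measures $\mu$ on $\mathbb{P}(\mathcal{A})$ that are concentrated on a separable set and satisfy $\int\|g(A)\|\,d\mu(A)<\infty$. If $c^{-1}I\leq X\leq cI$, then the endpoints of the spectra of $A$ and $X^{-1/2}AX^{-1/2}$ differ by a factor at most $c$, so \eqref{eq:doubling} gives
\begin{equation}\label{eq:dom}
1+\|g(X^{-1/2}AX^{-1/2})\|\leq c^L(1+\|g(A)\|).
\end{equation}
Thus for $\mu\in\mathscr{P}_g(\mathcal{A})$ the Bochner integral
\begin{equation*}
F_\mu(X)=\int g\bigl(X^{-1/2}AX^{-1/2}\bigr)\,d\mu(A)
\end{equation*}
exists for every $X\in\mathbb{P}(\mathcal{A})$. Conversely, if it exists for one $X$, then $\|g(A)\|$ is integrable.

\begin{theorem}\label{T:unique}
If $g\in\mathfrak{K}$ and $\mu\in\mathscr{P}_g(\mathcal{A})$, then $F_\mu$ has at most one zero in $\mathbb{P}(\mathcal{A})$.
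\end{theorem}
\begin{proof}
Suppose there are two. By \eqref{eq:congr} and \eqref{eq:dom} we may assume that they are $I$ and $X\neq I$, and we may assume that $\mathcal{A}$ is separable. Let $r=\max\{\|X\|,\|X^{-1}\|\}>1$. One of $r^{\pm1}$ lies in the spectrum of $X$. Extend the corresponding character of $C^*(X)$ to a state of $\mathcal{A}$ and pass to its GNS representation. The Hilbert space is separable, and the cyclic vector $\xi_0$ lies in $E_1\cup E_{-1}$.

For each $\xi\in E_1\cup E_{-1}$ the function $\Delta(\cdot,\xi)$ is nonnegative, and its integral is zero because $F_\mu(I)=F_\mu(X)=0$. Using countable dense subsets of $E_{\pm1}$, we see that for $\mu$-almost every $A$ it vanishes for all such $\xi$. By Lemma~\ref{L:max}(2) we have $\kappa\langle(g(A)+g(B))\xi_0,\xi_0\rangle<0$ almost everywhere. This is impossible, since the integral of this function is zero too.
\end{proof}

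\section{Existence of solutions in $C^*$-algebras}
We first need a bound on the solutions that does not depend on the algebra. The usual bounds by the harmonic and the arithmetic mean come from operator monotonicity and are not available here.

\begin{lemma}\label{L:bound}
Let $g\in\mathfrak{K}$. Let $0<m\leq M$ be measurable functions on a probability space $(\Omega,\rho)$ such that $g(m)$ and $g(M)$ are integrable. Then there is a constant $c$ with the following property. If $\mathcal{A}$ is a unital $C^*$-algebra and $A:\Omega\to\mathbb{P}(\mathcal{A})$ is a simple function with $mI\leq A\leq MI$, then every solution of $\int g(X^{-1/2}AX^{-1/2})\,d\rho=0$ satisfies $c^{-1}I\leq X\leq cI$.
\end{lemma}
\begin{proof}
Passing to $g^*,A^{-1},X^{-1}$ if necessary, we may assume that $g\in\mathfrak{K}_\kappa$ with $0\leq\kappa\leq1$. Write the endpoints of the spectrum of $X$ as $s/r$ and $sr$ with $r\geq1$. In a suitable representation there are unit vectors with $X\xi=sr\xi$ and $X\eta=(s/r)\eta$. Let $B=X^{-1/2}AX^{-1/2}$, $\tau=\frac{r-1}{r+1}$ and $\lambda=\frac{1+\kappa\tau}{1-\kappa\tau}\in[1,r]$. Lemma~\ref{L:max}(1), applied to $A/s$ and $X/s$, gives
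\begin{equation}\label{eq:two}
\langle g(B)\xi,\xi\rangle\leq\lambda\,g(M/s),\qquad\langle g(B)\eta,\eta\rangle\geq\lambda^{-1}g(m/s).
\end{equation}
For $r=1$ these inequalities are trivial. Their left hand sides have integral zero, so $\int g(M/s)\,d\rho\geq0\geq\int g(m/s)\,d\rho$. By monotone convergence this confines $s$ to an interval $[c_0^{-1},c_0]$ that depends only on $g,m,M$. Replacing $A,X,m,M$ by $A/s,X/s,m/c_0,c_0M$, which \eqref{eq:doubling} allows, we may assume that $s=1$.

It remains to bound $r$. Suppose that there is a sequence of such configurations with $2\leq r_n\to\infty$, and put $G_n=g(r_n)$ and $H_n=-g(1/r_n)$. Fix a point of $\Omega$. We have $B_n\leq Mr_nI$ and $\langle B_n\xi_n,\xi_n\rangle\leq M/r_n$. By Markov's inequality the spectral measure of $B_n$ at $\xi_n$ gives mass at least $1/2$ to $(0,2M/r_n]$ and mass at most $M/r_n$ to $[1,\infty)$. Likewise $B_n^{-1}\leq(r_n/m)I$ and $\langle B_n^{-1}\eta_n,\eta_n\rangle\leq1/(mr_n)$. Using \eqref{eq:doubling} we get, for large $n$,
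\begin{equation}\label{eq:pointwise}
\begin{split}
\langle g(B_n)\xi_n,\xi_n\rangle&\leq\frac12g\Bigl(\frac{2M}{r_n}\Bigr)+\frac{M}{r_n}g(Mr_n)\leq-\delta H_n+C\frac{G_n}{r_n},\\
\langle g(B_n)\eta_n,\eta_n\rangle&\geq\frac12g\Bigl(\frac{mr_n}{2}\Bigr)+\frac{1}{mr_n}g\Bigl(\frac{m}{r_n}\Bigr)\geq\delta G_n-C\frac{H_n}{r_n},
\end{split}
\end{equation}
where $\delta,C>0$ depend on the point of $\Omega$ but not on $n$.

After passing to a subsequence, either $H_n/(r_nG_n)\to0$, or $H_n\geq\theta r_nG_n$ for some $\theta>0$. In the first case consider the functions $\langle g(B_n)\eta_n,\eta_n\rangle/G_n$. They are at least $-|g(m)|/g(2)$ by \eqref{eq:two}, and their lower limit is everywhere positive by \eqref{eq:pointwise}. In the second case consider $\langle g(B_n)\xi_n,\xi_n\rangle/H_n$. These are at most $|g(M)|/(\theta g(2))$, and their upper limit is everywhere negative. In both cases the functions have integral zero, which contradicts Fatou's lemma.
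\end{proof}

Fix $k$, $\omega$ and constants $0<m\leq M$. Let $\mathcal{T}$ be the set of all $k$-tuples of matrices, of all sizes, with $mI\leq A_i\leq MI$. Let $\mathcal{B}$ be the $C^*$-algebra of bounded families that assign to each tuple in $\mathcal{T}$ a matrix of the same size. Let $\mathbf{a}_i\in\mathcal{B}$ be the $i$-th coordinate function, and put $\mathcal{U}=C^*(I,\mathbf{a}_1,\dots,\mathbf{a}_k)\subseteq\mathcal{B}$.

The algebra $\mathcal{U}$ has a well known universal property, compare \cite{exelloring}. If $A_1,\dots,A_k$ are elements of a unital $C^*$-algebra with $mI\leq A_i\leq MI$, then $\mathbf{a}_i\mapsto A_i$ extends to a unital $*$-homomorphism on $\mathcal{U}$. Indeed, in a faithful representation the finite dimensional compressions of $\mathbb{A}$ lie in $\mathcal{T}$ and converge strongly to $\mathbb{A}$. Hence $\|p(\mathbb{A})\|\leq\|p(\mathbf{a})\|$ for every noncommutative polynomial $p$.

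The bicommutant step of the next proof is the one by which epimorphisms of $C^*$-algebras are shown to be surjective \cite{hofmannneeb}.

\begin{proposition}\label{P:finite}
If $g\in\mathfrak{K}$, then \eqref{eq:karcher} has a solution in $\mathbb{P}(\mathcal{A})$ for every unital $C^*$-algebra $\mathcal{A}$ and all $A_1,\dots,A_k\in\mathbb{P}(\mathcal{A})$.
\end{proposition}
\begin{proof}
Choose $m,M$ with $mI\leq A_i\leq MI$. By Lemma~\ref{L:bound} the matrix solutions of Proposition~\ref{P:matrix} form an element $\mathbf{x}\in\mathbb{P}(\mathcal{B})$, and it solves the equation with data $\mathbf{a}_i$. Let $\mathcal{B}$ act in its universal representation. If a unitary $U$ commutes with $\mathcal{U}$, then $U\mathbf{x}U^*$ solves the same equation, so $U\mathbf{x}U^*=\mathbf{x}$ by Theorem~\ref{T:unique}. By the bicommutant theorem $\mathbf{x}$ lies in the weak operator closure of $\mathcal{U}$. Every bounded functional on $\mathcal{B}$ is weak operator continuous in this representation, so $\mathbf{x}\in\mathcal{U}$ by the Hahn-Banach theorem. The image of $\mathbf{x}$ under $\mathbf{a}_i\mapsto A_i$ is the required solution.
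\end{proof}

\begin{lemma}\label{L:approx}
Let $g\in\mathfrak{K}$ and $\mu\in\mathscr{P}_g(\mathcal{A})$. If $c^{-1}I\leq X_n\leq cI$ and $\|F_\mu(X_n)\|\to0$, then $X_n$ converges in norm to a zero of $F_\mu$.
\end{lemma}
\begin{proof}
If the sequence is not Cauchy, then two of its subsequences define different positive invertible elements of $\ell^\infty(\mathcal{A})/c_0(\mathcal{A})$. By \eqref{eq:dom} the integrals in question exist in $\ell^\infty(\mathcal{A})$, where they are computed coordinatewise. So both elements solve the equation for the image of $\mu$ under the diagonal embedding, contrary to Theorem~\ref{T:unique}. The limit of $X_n$ is a zero of $F_\mu$ by dominated convergence.
\end{proof}

\begin{theorem}\label{T:exist}
If $g\in\mathfrak{K}$ and $\mu\in\mathscr{P}_g(\mathcal{A})$, then $F_\mu$ has a zero in $\mathbb{P}(\mathcal{A})$.
\end{theorem}
\begin{proof}
Let $C_1,C_2,\dots$ be dense in a set of full measure. Define $S_n(A)$ to be the first of $C_1,\dots,C_n$ that is nearest to $A$ in Thompson's metric $d_\infty(A,C)=\|\log(A^{-1/2}CA^{-1/2})\|$, provided that this distance is at most $1$. Otherwise put $S_n(A)=I$. The $S_n$ are simple functions, and $S_n(A)\to A$ in norm almost everywhere. Both $A$ and $S_n(A)$ lie between
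\begin{equation*}
m(A)=\min\{1,(e\|A^{-1}\|)^{-1}\}\quad\text{and}\quad M(A)=\max\{1,e\|A\|\},
\end{equation*}
and $g(m),g(M)$ are integrable by \eqref{eq:doubling}. Proposition~\ref{P:finite} gives a solution $X_n$ for the law of $S_n$, and Lemma~\ref{L:bound} gives $c^{-1}I\leq X_n\leq cI$. Now
\begin{equation*}
\|F_\mu(X_n)\|\leq\int\bigl\|g(X_n^{-1/2}AX_n^{-1/2})-g(X_n^{-1/2}S_n(A)X_n^{-1/2})\bigr\|\,d\mu(A).
\end{equation*}
The integrand is at most $2|g(m/c)|+2|g(cM)|$. It tends to zero almost everywhere, because $g$ is a uniform limit of polynomials on $[m(A)/c,cM(A)]$. So Lemma~\ref{L:approx} applies.
\end{proof}

The passage from uniqueness to existence can be reversed, for an arbitrary $g\in\mathfrak{G}$.

\begin{proposition}\label{P:reverse}
Let $g\in\mathfrak{G}$ and fix $k$ and $\omega$. Suppose that for every $\mathbb{A}\in\mathbb{P}^k$ the equation \eqref{eq:karcher} has a solution in $C^*(I,A_1,\dots,A_k)$. Then for every $\mathbb{A}\in\mathbb{P}^k$ it has only one solution in $\mathbb{P}$.
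\end{proposition}
\begin{proof}
Let $X$ be a solution and put $B_i=X^{-1/2}A_iX^{-1/2}$. For a finite rank projection $P\neq0$ define the following operators on $PE$:
\begin{equation*}
X_P=PXP,\qquad B_{i,P}=g^{-1}\bigl(Pg(B_i)P\bigr),\qquad A_{i,P}=X_P^{1/2}B_{i,P}X_P^{1/2}.
\end{equation*}
Then $\sum_iw_ig(B_{i,P})=0$, so $X_P$ is the unique matrix solution for the tuple $\mathbb{A}_P$. As $P$ increases to $I$ we have $X_P\to X$ and $A_{i,P}\to A_i$ strongly, and all the spectra stay in a compact subinterval of $(0,\infty)$.

Let $X'$ be a second solution. Choose $m,M$ so that the tuples $\mathbb{A}_P$ obtained from $X$ and from $X'$ all lie in $\mathcal{T}$. The separable algebra $\mathcal{U}$ has a faithful unital representation on $E$, so by assumption there is a solution $\mathbf{x}\in\mathcal{U}$ for the data $\mathbf{a}_i$. Its component at $\mathbb{A}_P$ must be $X_P$. Given $\varepsilon>0$, choose a polynomial $p$ with $\|\mathbf{x}-p(\mathbf{a})\|\leq\varepsilon$. Then $\|X_P-p(\mathbb{A}_P)\|\leq\varepsilon$, and in the limit $\|X-p(\mathbb{A})\|\leq\varepsilon$. The same holds for $X'$, so $X=X'$.
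\end{proof}

\section{Construction of equations with two solutions}
In this section $g\in\mathfrak{G}$ is arbitrary. Fix $r>1$. For a positive definite matrix $A$, a Hermitian unitary matrix $J$ of the same size and a unit vector $\xi$ put
\begin{equation*}
\psi(A,J,\xi)=\bigl(\langle g(A)\xi,\xi\rangle,\ \langle g(r^{-J/2}Ar^{-J/2})\xi,\xi\rangle\bigr)\in\mathbb{R}^2 .
\end{equation*}
For $\sigma=\pm1$ let $\mathcal{W}^\sigma_r$ be the set of all these values, over all matrix sizes, with $J\xi=\sigma\xi$. It is convex, since
\begin{equation}\label{eq:sum}
\psi\Bigl(\bigoplus_jA_j,\bigoplus_jJ_j,\bigoplus_j\sqrt{p_j}\,\xi_j\Bigr)=\sum_jp_j\,\psi(A_j,J_j,\xi_j)
\end{equation}
for a probability vector $(p_j)$. Replacing $(A,J)$ by $(r^{-J/2}Ar^{-J/2},-J)$ interchanges the two coordinates of $\psi$. So $\mathcal{W}_r^{-1}$ is the mirror image of $\mathcal{W}_r^{1}$ in the diagonal.

\begin{proposition}\label{P:two}
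Suppose that $0$ is an interior point of $\mathcal{W}^1_r$. Then there are $k$, $\mathbb{A}\in\mathbb{P}^k$ and a self-adjoint unitary $J$ on $E$ such that both $I$ and $r^J$ solve \eqref{eq:karcher} with equal weights.
\end{proposition}
\begin{proof}
Each $\mathcal{W}^\sigma_r$ contains the vertices of a triangle with $0$ in its interior. By \eqref{eq:sum} there are therefore $\delta>0$ and two fixed pairs $(A^\sigma,J^\sigma)$ with the following property: every point of $\mathbb{R}^2$ of norm at most $\delta$ equals $\psi(A^\sigma,J^\sigma,\xi)$ for some unit vector $\xi$ with $J^\sigma\xi=\sigma\xi$. Let $n$ bound the sizes of these matrices. Let $C$ bound $|g(r^{\pm1})|$ and the norms of $\psi(A^\sigma,J^\sigma,\eta)$ for all unit vectors $\eta$. Choose an integer $N\geq2$ with $C/(N-1)\leq\delta$.

Since $E\cong\ell^2\otimes E$, it suffices to work on $\ell^2$, with basis $(e_u)_{u\in\mathbb{N}}$. Give each $u$ a sign $\sigma(u)=\pm1$ and a colour $c(u)\in\{1,\dots,N\}$, so that every combination occurs infinitely often. Define $Je_u=\sigma(u)e_u$. For each $l\in\{1,\dots,N\}$ we construct a partition $\Pi_l$ of $\mathbb{N}$ into blocks of size at most $n$, and an operator $A_l$ that is block diagonal with respect to $\Pi_l$. Once the block of $u$ in $\Pi_l$ has been defined, so has $\psi_l(u):=\psi(A_l,J,e_u)$. We go through $u=1,2,\dots$ in order and do the following.

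\begin{enumerate}
\item If $u$ does not yet belong to a block of $\Pi_{c(u)}$, make $\{u\}$ a block and put $A_{c(u)}e_u=e_u$.
\item With $\sigma=\sigma(u)$, choose a unit vector $\xi$ such that
\begin{equation*}
J^\sigma\xi=\sigma\xi,\qquad\psi(A^\sigma,J^\sigma,\xi)=-\frac{\psi_{c(u)}(u)}{N-1},
\end{equation*}
and extend it to an orthonormal eigenbasis of $J^\sigma$.
\item For each $l\neq c(u)$ identify $\xi$ with $e_u$. Identify the other vectors of the eigenbasis with distinct vectors $e_v$ of matching sign, where $v>u$, $c(v)=l$, and $v$ is not yet in a block of $\Pi_l$. These indices together with $u$ form a new block of $\Pi_l$, on which $A_l$ is defined to be $A^\sigma$.
\end{enumerate}

Every block is a copy of one of the pairs $(A^{\pm1},J^{\pm1})$ or $(1,\pm1)$. So $\psi_{c(u)}(u)$ has norm at most $C$, and step (2) is possible. Step (3) is possible because only finitely many indices have been used. An index $u$ enters $\Pi_l$ for $l\neq c(u)$ exactly once, at its own turn. It enters $\Pi_{c(u)}$ exactly once, at or before its own turn. So each $\Pi_l$ is a partition, each $A_l$ is positive and invertible, and by construction $\sum_{l=1}^N\psi_l(u)=0$ for all $u$. In other words the two operators
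\begin{equation*}
\sum_{l=1}^Ng(A_l)\qquad\text{and}\qquad\sum_{l=1}^Ng\bigl(r^{-J/2}A_lr^{-J/2}\bigr)
\end{equation*}
have zero diagonal.

To remove the other entries, number the elements of each block. For $\epsilon\in\{\pm1\}^n$ let $U_{l,\epsilon}$ be the diagonal unitary that multiplies the $j$-th basis vector of every block of $\Pi_l$ by $\epsilon_j$. It commutes with $J$. If $W$ is block diagonal with respect to $\Pi_l$, then the average of $U_{l,\epsilon}WU_{l,\epsilon}$ over $\epsilon$ is the diagonal part of $W$. Hence the $k=2^nN$ operators $U_{l,\epsilon}A_lU_{l,\epsilon}$ have the required property.
\end{proof}

\begin{theorem}\label{T:necessary}
Let $g\in\mathfrak{G}$. Suppose that for all $k$ and all $\mathbb{A}\in\mathbb{P}^k$ the equation \eqref{eq:karcher} with equal weights has at most one solution in $\mathbb{P}$. Then $g\in\mathfrak{K}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:two}, for every $r>1$ the convex set $\mathcal{W}^1_r$ lies in a closed half-plane whose boundary passes through $0$. So with $\tau=\frac{r-1}{r+1}$ there is a unit vector $(\theta_r,\theta'_r)\in\mathbb{R}^2$ such that
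\begin{equation}\label{eq:halfplane}
\theta_r\,\frac{\langle(g(A)-g(B))\xi,\xi\rangle}{2\tau}+\theta'_r\langle g(A)\xi,\xi\rangle\geq0,\qquad B=r^{-J/2}Ar^{-J/2},
\end{equation}
for all matrices $A,J$ as above and all $\xi$ with $J\xi=\xi$. Choose a sequence of values $r\to1$ along which $(\theta_r,\theta_r')$ converges to a unit vector $(\theta,\theta')$.

A monotone function is differentiable almost everywhere, so there is a countable dense set $D$ of points where $g$ is differentiable. Let $A=\diag(a_1,\dots,a_n)$ with distinct $a_i\in D$. For $X=r^J$ we have $Y=(r^{1/2}+r^{-1/2})I$ and $Z=(r^{1/2}-r^{-1/2})J$, so \eqref{eq:matrixid} becomes
\begin{equation*}
\frac{g(A)-g(B)}{2\tau}=\sum_{a,b}K_0(b,a)\,Q_bJP_a .
\end{equation*}
We have added the terms with $a=b$, which vanish. As $r\to1$, the eigenvalues and spectral projections of $B$ converge to those of $A$, and each $K_0(\cdot,a_j)$ is continuous. Hence the right hand side converges to the matrix $[K_0(a_i,a_j)J_{ij}]$. For real $J$ and $\xi$ with $J\xi=\xi$ we also have $\langle g(A)\xi,\xi\rangle=\sum_{i,j}\frac12(g(a_i)+g(a_j))J_{ij}\xi_i\xi_j$. So in the limit \eqref{eq:halfplane} gives
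\begin{equation}\label{eq:limit}
\sum_{i,j}\Bigl(\theta K_0(a_i,a_j)+\theta'\,\frac{g(a_i)+g(a_j)}{2}\Bigr)J_{ij}\xi_i\xi_j\geq0 .
\end{equation}

Take $n=2$, $\xi=(1,1)$, and let $J$ interchange the coordinates. We obtain $2\theta K_0(a,b)+\theta'(g(a)+g(b))\geq0$ for distinct $a,b\in D$. Here $K_0(a,b)>0$, while $g(a)+g(b)$ takes both signs. If $\theta\leq0$, this forces $\theta'=0$ and then $\theta=0$, which is impossible. So $\theta>0$, and we put $\kappa=\theta'/\theta$. By \eqref{eq:limit} and Lemmas~\ref{L:dual} and~\ref{L:cone} the kernel $K_\kappa$ is dissipative on $D$. By Lemma~\ref{L:borel} we have $g\in\mathfrak{K}_\kappa$.
\end{proof}

\section{The classification and the operator power means}
Putting the preceding sections together, we arrive at the main result.

\begin{theorem}\label{T:main}
Let $g:(0,\infty)\to\mathbb{R}$ be continuous and strictly increasing with $g(1)=0$. The following are equivalent.
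\begin{enumerate}
\item The function $g$ is differentiable, and for some $\kappa\in[-1,1]$ there are maps $\alpha,\beta$ of $(0,\infty)$ into a real Hilbert space such that, for all $a,b>0$,
\begin{equation*}
\frac{a+b}{2}\cdot\frac{g(a)-g(b)}{a-b}+\kappa\,\frac{g(a)+g(b)}{2}=\|\alpha(a)-\beta(b)\|^2 .
\end{equation*}
\item For all $k$, $\omega$ and $\mathbb{A}\in\mathbb{P}^k$ the equation \eqref{eq:karcher} has exactly one solution in $\mathbb{P}$.
\item For all $k$, $\omega$ and $\mathbb{A}\in\mathbb{P}^k$ it has at most one solution in $\mathbb{P}$.
\item For all $k$, $\omega$ and $\mathbb{A}\in\mathbb{P}^k$ it has a solution in $C^*(I,A_1,\dots,A_k)$.
\item For every unital $C^*$-algebra $\mathcal{A}$ and every separably supported Borel probability measure $\mu$ on $\mathbb{P}(\mathcal{A})$ with $\int\|g(A)\|\,d\mu(A)<\infty$, the equation
\begin{equation*}
\int g\bigl(X^{-1/2}AX^{-1/2}\bigr)\,d\mu(A)=0
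\end{equation*}
is defined on $\mathbb{P}(\mathcal{A})$ and has exactly one solution there.
\end{enumerate}
In (2), (3) and (4) it is enough to consider equal weights.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:growth}, condition (1) means that $g\in\mathfrak{K}$. It implies (5) by Theorems~\ref{T:unique} and~\ref{T:exist}, and (5) contains (4). For each fixed $k$ and $\omega$, condition (4) implies (2) by Proposition~\ref{P:reverse}, and (2) implies (3). Finally (3) for equal weights implies (1) by Theorem~\ref{T:necessary}.
\end{proof}

For $g\in\mathfrak{K}$ we denote the solution of \eqref{eq:karcher} by $\Lambda_g(\omega;\mathbb{A})$. The criterion is easy to check in the standard cases.

\begin{proposition}\label{P:examples}
The class $\mathfrak{K}_0$ is closed under sums, positive multiples and $g\mapsto g^*$. It contains every $g\in\mathfrak{G}$ that is operator monotone or operator convex.
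\end{proposition}
\begin{proof}
The first statement is clear. The kernel $K_0$ is linear in $g$ and ignores additive constants. For $s>0$ put $p=a/(a+s)$ and $q=b/(b+s)$. Direct calculation gives the following dissipative kernels.
\begin{equation*}
\begin{array}{c|c}
\text{function}&2K_0(a,b)\\ \hline
x&a+b\\
-1/x&1/a+1/b\\
x^2&(a+b)^2\\
x/(x+s)&(p-q)^2+p(1-p)+q(1-q)\\
x^2/(x+s)&s(p+q)^2+ap^2+bq^2
\end{array}
\end{equation*}
By Loewner's theorem, an operator monotone function is, up to a constant, an integral of the functions $x$, $-1/x$ and $x/(x+s)$, normalized to vanish at $1$, against a positive measure. If $g$ is increasing and operator convex, then $g(0+)$ is finite and $(g(x)-g(0+))/x$ is nonnegative and operator monotone. So $g-g(0+)$ is such an integral of $x$, $x^2$ and $x^2/(x+s)$. For these facts see \cite[Chapter V]{bhatia}. In both cases Lemma~\ref{L:cone} applies.
\end{proof}

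\begin{corollary}\label{C:power}
Let $t\neq0$ be real. The equation \eqref{eq:power} has a unique solution in $\mathbb{P}$ for all $k$, $\omega$ and $\mathbb{A}\in\mathbb{P}^k$ if and only if $|t|\leq2$. If $|t|>2$, then with equal weights there is a tuple for which it has two solutions, and there is a tuple for which it has no solution in $C^*(I,A_1,\dots,A_k)$.
\end{corollary}
\begin{proof}
Since $g_t^*=g_{-t}$, we may assume that $t>0$. The function $g_t$ is operator monotone for $t\leq1$ and operator convex for $1\leq t\leq2$, so it lies in $\mathfrak{K}_0$ for $t\leq 2$. Conversely, suppose that $x^t-1$ belongs to $\mathfrak{K}_\kappa$. Letting $x\to0$ in $K_\kappa(x,x)=(t+\kappa)x^t-\kappa\geq0$ gives $\kappa\leq0$. As $x\to\infty$ we have $x^{-t}K_\kappa(x,1)\to(1+\kappa)/2$, so \eqref{eq:quadr} gives $t+\kappa\leq2(1+\kappa)$. Hence $t\leq2+\kappa\leq2$. The assertions now follow from Theorem~\ref{T:main}.
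\end{proof}

\begin{example}
Unique solvability does not force $g$ to be analytic. Let $\phi$ be a smooth real function with compact support in $(0,\infty)$ and $\phi(1)=0$, and let $g(x)=(x-1+\varepsilon\phi(x))/x$. For small $\varepsilon>0$ we have $g\in\mathfrak{G}$, and
\begin{equation*}
K_1(a,b)=\frac{ag(a)-bg(b)}{a-b}=1+\varepsilon\,\frac{\phi(a)-\phi(b)}{a-b}.
\end{equation*}
Writing $\phi(x)=\int\hat\phi(s)e^{isx}ds$, the last quotient is $\int_{\mathbb{R}}\int_0^1is\hat\phi(s)e^{isya}e^{is(1-y)b}\,dy\,ds$. So it equals $\langle u(a),v(b)\rangle$ for two bounded maps $u,v$ into a real Hilbert space. Then
\begin{equation*}
2K_1(a,b)=\varepsilon\|u(a)+v(b)\|^2+\bigl(1-\varepsilon\|u(a)\|^2\bigr)+\bigl(1-\varepsilon\|v(b)\|^2\bigr),
\end{equation*}
and $g\in\mathfrak{K}_1$ for small $\varepsilon$.
\end{example}

Operator monotonicity is thus not needed for solvability. It is, however, exactly what makes the mean monotone.

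\begin{proposition}
Let $g\in\mathfrak{K}$. The maps $\Lambda_g(\omega;\cdot)$ are order preserving for all $k$ and $\omega$ if and only if $g$ is operator monotone.
\end{proposition}
\begin{proof}
That they preserve the order when $g$ is operator monotone is P\'alfia's theorem \cite[Theorem 1.1]{palfia2}. For the converse choose $a<1<b$ with $g'(a)>0$, and $p\in(0,1)$ with $pg(a)+(1-p)g(b)=0$. The function $h(y)=pg(a/y)+(1-p)g(b/y)$ is strictly decreasing, with $h(1)=0$ and $h'(1)<0$. For $0<\varepsilon<1$ let $f_\varepsilon(x)$ be the unique root $y$ of $(1-\varepsilon)h(y)+\varepsilon g(x/y)=0$. It lies between $1$ and $x$ and is continuous in $x$. Now $f_\varepsilon(A)$ is the mean of $(aI,bI,A)$ with weights $((1-\varepsilon)p,(1-\varepsilon)(1-p),\varepsilon)$, so $f_\varepsilon$ is operator monotone. As $\varepsilon\to0$ we have $f_\varepsilon(x)\to1$, and hence $(f_\varepsilon(x)-1)/\varepsilon\to g(x)/|h'(1)|$. So $g$ is operator monotone.
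\end{proof}

\begin{remark}
Let $g\in\mathfrak{K}$. The proof of Proposition~\ref{P:finite} shows that on the tuples with $mI\leq A_i\leq MI$ the mean $\Lambda_g(\omega;\cdot)$ is a uniform limit of noncommutative polynomials. So it is uniformly norm continuous and strongly continuous there. Moreover, suppose that $g_n\to g$ locally uniformly and that $X_n$ solves \eqref{eq:karcher} for $g_n$ with $c^{-1}I\leq X_n\leq cI$. Then $X_n\to\Lambda_g(\omega;\mathbb{A})$ in norm by Lemma~\ref{L:approx}. This applies to the induced operator means of \cite{palfia1}, whose convergence is proved there in the strong topology.
\end{remark}

\begin{remark}
Theorem~\ref{T:main} leaves two questions open for $g\notin\mathfrak{K}$. We have shown that a solution need not exist in the $C^*$-algebra generated by the data, but we have not decided whether one must still exist somewhere in $\mathbb{P}$. Also, the number $k$ in Proposition~\ref{P:two} depends on $g$, and we have not determined, for a fixed $k\geq3$, the range of $t$ in which \eqref{eq:power} is uniquely solvable.
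\end{remark}

\end{document}
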